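\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{{\cal M}_{0}}
\newcommand{\V}{{\cal V}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\Lie}{{\pounds}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{``Gauge'' on Backgrounds with Symmetry:\\
{\large --- Complete gauge-invariant variables at every order
on every background ---}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nakamura's second-order gauge-invariant perturbation theory assumes that a
vector field which shifts by the gauge generator can be extracted from the
linear metric perturbation. This assumption holds exactly when the background
has no Killing vector. We remove it. On every smooth background we construct,
at every order, variables which are invariant under all gauge transformations
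and which distinguish all inequivalent perturbations. On a symmetric
background, the missing part of the $n$-th order gauge-variant vector is
generically found in the perturbation of order $n+1$, and this delay is
optimal. We also show that generic perturbations have a complete set of
{\it local} gauge-invariant variables at all orders, even on the Minkowski,
Friedmann and Kerr backgrounds. These variables are rational, rather than
polynomial, in the perturbations.
\end{abstract}

\section{Introduction}

A general relativistic perturbation depends on how the points of the physical
spacetime are matched with those of the background. Nakamura
\cite{source,N03} gave a procedure which removes this dependence at second
order. Its premise is that the linear metric perturbation splits as
\begin{equation}
 h_{ab}={\cal H}_{ab}+\Lie_{X}g_{ab},\qquad
 X^{a}\to X^{a}+\xi^{a}\quad\mbox{when}\quad
 h_{ab}\to h_{ab}+\Lie_{\xi}g_{ab},
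 \label{premise}
\end{equation}
with $X^{a}$ determined by $h_{ab}$. He later stated (\ref{premise}) as a
conjecture and outlined a proof which leaves out certain ``zero modes''
\cite{N13}. Assuming the conjecture, he reached fourth order, and reduced the
higher orders to a second conjecture \cite{N14}. He also proposed a treatment
of the zero modes of the Schwarzschild background \cite{N21}.

Other approaches go further in some directions. Brunetti et al.\
\cite{BFHPR}, and Fr\"ob and Lima \cite{Frob}, obtain invariants at all
orders from field-dependent coordinates. These are local when the background
itself supplies the coordinates; see also \cite{Kh15}. On symmetric
backgrounds they are non-local, and the gauge generators are restricted by
boundary or support conditions. Complete sets of local invariants are known
on many symmetric backgrounds at linear order \cite{linear}, while invariants
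of higher order are usually held to be necessarily non-local \cite{FMP}.

The common obstacle is a Killing vector. It leaves $h_{ab}$ unchanged, so no
function of $h_{ab}$ can detect it. This was noted in \cite{N07}, and it
also limits recent constructions of dressed observables \cite{GW,Geng}. Yet a
Killing vector does change the second-order perturbation \cite{BPS}.

In this article we use that change to detect the Killing vector.
Theorem~\ref{main} gives complete gauge-invariant variables of every order on
an arbitrary background, without field equations, boundary conditions or
excluded modes. Theorem~\ref{sharp} shows that the two new features of the
construction, a delay and a denominator, are unavoidable.
Theorem~\ref{local} makes the construction local for generic perturbations.

Three known ideas are used. Lemma~\ref{split} is a version, for an arbitrary
manifold, of the inversion of the Killing operator along curves
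\cite{Geroch,IMOT}. Normalizing a term with generators of lower order is the
method of unique normal forms for vector fields \cite{Baider}. Obtaining an
equivariant map from a normalization is the method of moving frames
\cite{FO}.

\section{``Gauge'' and symmetries of the background}

By ``gauge'' we always mean the gauge of the second kind in the terminology
of \cite{source}, that is, the identification of the physical spacetime with
the background $\M$. We take $\M$ to be a connected smooth manifold of
dimension $d\geq3$, with a metric $g_{ab}$ of any signature.

Let $Q$ be a finite list of tensor fields whose first member is the metric.
The list may consist of the metric alone. Let $\V$ be the vector space of
smooth lists of this type, with the topology of uniform convergence of all
derivatives on compact sets. A {\it perturbation} of the fixed background
$Q_{0}$ is a formal series
\begin{equation}
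 Q=Q_{0}+\lambda Q_{1}+\lambda^{2}Q_{2}+\cdots,\qquad Q_{n}\in\V .
\end{equation}
In the notation of \cite{source}, the metric members of $Q_{1}$ and $Q_{2}$
are $h_{ab}$ and $l_{ab}/2$. We write $Q\equiv_{n}Q'$ when two series agree
through order $\lambda^{n}$, and $[\,\cdot\,]_{n}$ for the coefficient of
$\lambda^{n}$.

A {\it gauge transformation} is an operator $\Phi=\exp\Lie_{\xi}$, where
$\xi=O(\lambda)$ is an arbitrary formal series of smooth vector fields. By
the Baker--Campbell--Hausdorff formula these operators form a group
${\cal G}$, and $\Phi\Lie_{\zeta}\Phi^{-1}=\Lie_{\Phi\zeta}$. Each of them
has a unique factorization
$\Phi=e^{\lambda\Lie_{\xi_{1}}}e^{\lambda^{2}\Lie_{\xi_{2}}/2!}\cdots$,
which is the general Taylor series of the pull-back by a family of
diffeomorphisms starting at the identity \cite{SB}.

We call vector fields $X_{1},X_{2},\ldots$, depending on $Q$,
{\it gauge-variant parts} of $Q$ if
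\begin{equation}
 \Psi[Q]:=e^{-\lambda\Lie_{X_{1}}}e^{-\lambda^{2}\Lie_{X_{2}}/2!}\cdots
 \quad\mbox{satisfies}\quad
 \Psi[\Phi Q]\,\Phi=\Psi[Q]\quad\mbox{for all }\Phi\in{\cal G}.
 \label{law}
\end{equation}
With $X=X_{1}$ and $Y=X_{2}$, the first two orders of (\ref{law}) are
$X\to X+\xi_{1}$ and $Y\to Y+\xi_{2}+[\xi_{1},X]$, which are the rules of
\cite{source}. If
$F=F_{0}+\lambda\,{}^{(1)}\!F+\frac12\lambda^{2}\,{}^{(2)}\!F+\cdots$ is any
perturbed tensor field, in the list or not, then (\ref{law}) makes every
coefficient of $\Psi[Q]F$ gauge invariant. The first two orders give
Nakamura's variables
\begin{equation}
 {}^{(1)}\!F-\Lie_{X}F_{0},\qquad
 {}^{(2)}\!F-2\Lie_{X}{}^{(1)}\!F-(\Lie_{Y}-\Lie_{X}^{2})F_{0}.
 \label{matter}
\end{equation}

Put $D\xi:=\Lie_{\xi}Q_{0}$. The {\it symmetries of the background} form the
space $\kk:=\ker D$ of Killing vectors which also preserve the other fields
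of the list. To describe how a perturbation breaks them, let
$\zeta=\zeta_{0}+\lambda\zeta_{1}+\cdots$ range over formal series of vector
fields, and define for $m\geq0$
\begin{equation}
 Z_{m}:=\{\zeta\mid\Lie_{\zeta}Q=O(\lambda^{m})\},\quad
 \kk_{m}:=\{\zeta_{0}\mid\zeta\in Z_{m+1}\},\quad
 B_{m}:=\{[\Lie_{\zeta}Q]_{m}\mid\zeta\in Z_{m}\}.
\end{equation}
The space $\kk_{m}$ consists of the symmetries which survive through order
$m$. We have $\kk=\kk_{0}\supset\kk_{1}\supset\cdots$ and
$\kk_{1}=\{K\in\kk\mid\Lie_{K}Q_{1}\in\im D\}$. The space $B_{m}$ will turn
out to be the gauge freedom of $Q_{m+1}$ when the lower orders are held
fixed. The {\it delay} of $Q$ is
\begin{equation}
 s(Q):=\min\{m\mid\kk_{m}=0\}\in\{0,1,2,\ldots,\infty\}.
\end{equation}

\section{Gauge-invariant variables of arbitrary order}
\label{global}

In this section a {\it polynomial} is a finite sum of continuous multilinear
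expressions in the $Q_{j}$.

\begin{theorem}\label{main}
On every background there is a map
$Q\mapsto\Q=Q_{0}+\lambda\Q_{1}+\lambda^{2}\Q_{2}+\cdots$, defined for all
perturbations, with the following properties.
\begin{enumerate}
\item[(i)] $\Q=\Psi Q$ for some $\Psi\in{\cal G}$.
\item[(ii)] For every $n$, $\Q'\equiv_{n}\Q$ if and only if
$Q'\equiv_{n}\Phi Q$ for some $\Phi\in{\cal G}$. Thus $\Q_{1},\ldots,\Q_{n}$
depend only on $Q_{1},\ldots,Q_{n}$ and form a complete set of
gauge-invariant variables through order $n$.
\item[(iii)] If $s=s(Q)$ is finite, then $\Psi$ is unique and satisfies
(\ref{law}), and $X_{n}$ depends only on $Q_{1},\ldots,Q_{n+s}$.
\item[(iv)] There is a gauge-invariant polynomial $\det G$ in $Q_{1}$, which
is non-zero on an open dense subset of $\V$. Wherever it is non-zero,
$s\leq1$, and each $\Q_{n}$ and $X_{n}$ is a polynomial divided by a power of
$\det G$. If $\kk=0$, then $s=0$ and $\det G=1$.
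\end{enumerate}
\end{theorem}

By (i), $\Q$ satisfies a generally covariant field equation to a given order
exactly when $Q$ does. The perturbative Einstein equations therefore keep
their form in the variables $\Q_{n}$.

For the proof we fix an auxiliary Riemannian metric. It gives a volume
element and a positive pointwise product $(u|v)$ of tensors. We also fix
non-empty relatively compact open sets $O_{1}\subset O_{2}\subset\cdots$
which exhaust $\M$, and put $\langle u,v\rangle_{\nu}:=\int_{O_{\nu}}(u|v)$.
On a finite-dimensional subspace of $\V$ the null spaces of these forms
decrease to zero. Hence $\langle\,,\rangle_{\nu}$ is positive definite on
that subspace for large $\nu$.

\subsection{Linear order}

\begin{lemma}\label{split}
The space $\kk$ is finite dimensional, and there is a continuous linear map
$S$ from $\V$ to vector fields such that $DSD=D$. Consequently $P:=1-DS$ is a
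projection with kernel $\im D$.
\end{lemma}

\begin{proof}
For a vector field $\xi$ put $h_{ab}=\Lie_{\xi}g_{ab}$ and
$\omega_{ab}=\nabla_{[a}\xi_{b]}$. The Ricci identity
$2\nabla_{[a}\nabla_{b]}\xi_{c}=R_{abc}{}^{e}\xi_{e}$ and
$R_{[abc]}{}^{e}=0$ give
\begin{equation}
 \nabla_{a}\xi_{b}=\omega_{ab}+\tfrac12h_{ab},\qquad
 \nabla_{a}\omega_{bc}=-R_{bca}{}^{e}\xi_{e}+\nabla_{[b}h_{c]a}.
 \label{transport}
\end{equation}
Along a curve this is a linear ordinary differential equation for
$(\xi,\omega)$. It can be solved for any symmetric $h_{ab}$, whether or not
$h_{ab}$ is pure gauge.

Fix a point $o$. Let $W$ be the finite-dimensional space of pairs
$(\xi_{a},\omega_{ab})$ at $o$, and let $\iota\xi\in W$ be the pair defined
by a vector field $\xi$. Take a locally finite cover of $\M$ by coordinate
balls $U_{i}$, with a subordinate partition of unity $\chi_{i}$. Join $o$ to
$x\in U_{i}$ by a fixed curve to the centre of $U_{i}$, followed by a
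straight segment. Given $w\in W$ and $v\in\V$, solve (\ref{transport}) along
this curve with initial value $w$, taking for $h_{ab}$ the metric member of
$v$. Write the resulting vector at $x$ as $(E_{i}w+T_{i}v)(x)$. It is smooth
in $x$. On a compact set its derivatives up to order $k$ are bounded in terms
of $w$ and of the derivatives of $v$ up to order $k+1$ on a compact set.

The maps $E:=\sum\chi_{i}E_{i}$ and $T:=\sum\chi_{i}T_{i}$ are therefore
continuous. Uniqueness for the differential equation gives
\begin{equation}
 \xi=E\iota\xi+TD\xi
 \label{recover}
\end{equation}
for every vector field $\xi$. In particular $\iota$ is injective on $\kk$.

Let $A:=DE:W\to\V$, and choose $\nu$ so that $\langle\,,\rangle_{\nu}$ is
definite on $AW$. Let $A^{+}v$ be the least-squares solution of $Aw=v$ of
smallest norm. Then $A^{+}$ is linear and continuous, and $AA^{+}A=A$. Define
\begin{equation}
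 S:=T+EA^{+}(1-DT).
 \label{S}
\end{equation}
Equation (\ref{recover}) gives $(1-DT)D=A\iota$. Hence
$DSD=DTD+AA^{+}A\iota=DTD+A\iota=D$.
\end{proof}

If $\kk=0$, then $SD=1$. For the metric alone, $X=Sh$ then satisfies
(\ref{premise}).

\subsection{Higher orders}
\label{higher}

\begin{lemma}\label{freedom}
(a) The spaces $\kk_{m}$ and $B_{m}$ are gauge invariant and depend only on
$Q_{0},\ldots,Q_{m}$.

(b) $\im D=B_{0}\subset B_{1}\subset\cdots$, and
$\dim PB_{m}=\dim\kk-\dim\kk_{m}$.

(c) If $\xi=O(\lambda)$, then $e^{\Lie_{\xi}}Q-Q$ is $O(\lambda^{n})$ if and
only if $\Lie_{\xi}Q$ is. In that case their coefficients of $\lambda^{n}$
are equal and lie in $B_{n-1}$.
\end{lemma}

\begin{proof}
(a) The definitions involve only $Q_{0},\ldots,Q_{m}$. Moreover
$\Lie_{\Phi\zeta}\Phi Q=\Phi\Lie_{\zeta}Q$, and $\Phi=1+O(\lambda)$ preserves
the leading term of any series.

(b) The inclusions follow from $\lambda Z_{m-1}\subset Z_{m}$. For $m\geq1$
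consider the surjections
\[
 Z_{m}\to\kk_{m-1}/\kk_{m},\quad\zeta\mapsto\zeta_{0},
 \qquad\qquad
 Z_{m}\to B_{m}/B_{m-1},\quad\zeta\mapsto[\Lie_{\zeta}Q]_{m}.
\]
Both have kernel $Z_{m+1}+\lambda Z_{m-1}$, so the two quotients are
isomorphic. Adding their dimensions and using $PB_{m}\cong B_{m}/B_{0}$
proves the formula.

(c) We have $e^{\Lie_{\xi}}Q-Q=(1+\frac12\Lie_{\xi}+\cdots)\Lie_{\xi}Q$, and
the operator in parentheses is $1+O(\lambda)$. If
$\Lie_{\xi}Q=O(\lambda^{n})$, then $\xi/\lambda\in Z_{n-1}$.
\end{proof}

The space $PB_{m}$ is found by finite-dimensional linear algebra. Indeed, for
$\zeta\in Z_{m}$ and $j<m$ we have
$\zeta_{j}=\kappa_{j}-S\sum_{i<j}\Lie_{\zeta_{i}}Q_{j-i}$ with
$\kappa_{j}\in\kk$, and $P[\Lie_{\zeta}Q]_{m}$ depends only on these
$\zeta_{j}$.

Take the least $\nu$ for which $\langle\,,\rangle_{\nu}$ is definite on
$PB_{m}$. Let ${\cal N}_{m}$ be the orthogonal complement of $PB_{m}$ in
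$\im P$ with respect to this form. Then
\begin{equation}
 \V=\im D\oplus PB_{m}\oplus{\cal N}_{m}=B_{m}\oplus{\cal N}_{m}.
 \label{sum}
\end{equation}
Like $B_{m}$, the space ${\cal N}_{m}$ is gauge invariant and depends only on
$Q_{0},\ldots,Q_{m}$. We call $Q$ {\it normal through order $n$} if
$Q_{j}\in{\cal N}_{j-1}$ for $1\leq j\leq n$, and {\it normal} if this holds
for all $n$. We define $\Q$ to be the normal series in the gauge class of
$Q$, and now show that it exists and is unique.

\begin{proof}[Proof of Theorem~\ref{main} (i)--(iii)]
(i) By Lemma~\ref{freedom}(b) there is an $m_{*}$ such that
$B_{m}=B_{m_{*}}$ for all $m\geq m_{*}$. Suppose that $Q$ has already been
made normal through order $n-1$. Write $Q_{n}=b+v$ with $b\in B_{n-1}$ and
$v\in{\cal N}_{n-1}$, and put $m=\min(n-1,m_{*})$. Since $b\in B_{m}$, there
is a $\zeta$ with $\Lie_{\zeta}Q=\lambda^{m}b+O(\lambda^{m+1})$. For
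$\xi=-\lambda^{n-m}\zeta$, Lemma~\ref{freedom}(c) gives
\[
 e^{\Lie_{\xi}}Q=Q-\lambda^{n}b+O(\lambda^{n+1}),
\]
which is normal through order $n$. Since $n-m\to\infty$, only finitely many
steps affect any given order. The product of all the steps is thus an element
$\Psi\in{\cal G}$, and $\Psi Q$ is normal.

(ii) Let $\Q$ and $\Q'$ be normal, with $\Q'\equiv_{n}\Phi\Q$. Suppose that
$\Q'\equiv_{j-1}\Q$ for some $1\leq j\leq n$. The two series then have the
same ${\cal N}_{j-1}$, and this space contains $\Q'_{j}-\Q_{j}$. Also
$\Phi\Q-\Q=\lambda^{j}(\Q'_{j}-\Q_{j})+O(\lambda^{j+1})$, so
$\Q'_{j}-\Q_{j}\in B_{j-1}$ by Lemma~\ref{freedom}(c). By (\ref{sum}) the
difference vanishes, and induction gives $\Q'\equiv_{n}\Q$. This proves the
uniqueness of $\Q$ and one direction of (ii). Conversely, $\Q'\equiv_{n}\Q$
implies $Q'\equiv_{n}\Psi'^{-1}\Psi Q$.

(iii) We first show that
\begin{equation}
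 \Phi Q\equiv_{n+s}Q\quad\Longrightarrow\quad\Phi=1+O(\lambda^{n+1}).
 \label{free}
\end{equation}
Otherwise $\Phi=\exp(\lambda^{j}\Lie_{\zeta})$ with $1\leq j\leq n$ and
$\zeta_{0}\neq0$. Lemma~\ref{freedom}(c) gives
$\zeta\in Z_{n+s+1-j}\subset Z_{s+1}$. Then $\zeta_{0}\in\kk_{s}=0$, a
contradiction.

By (\ref{free}) only the identity fixes $Q$, so $\Psi$ is unique. Both
$\Psi[\Phi Q]\Phi$ and $\Psi[Q]$ send $Q$ to $\Q$, which proves (\ref{law}).
Finally, let $Q'\equiv_{n+s}Q$. Then $s(Q')=s$, and (ii) gives
$\Psi[Q']Q\equiv_{n+s}\Q'\equiv_{n+s}\Psi[Q]Q$. Applying (\ref{free}) to
$\Psi[Q]^{-1}\Psi[Q']$ shows that $Q$ and $Q'$ have the same
$X_{1},\ldots,X_{n}$.
\end{proof}

\subsection{Explicit formulae for generic perturbations}
\label{explicit}

Let $K_{I}$ be a basis of $\kk$, write
$\langle\,,\rangle=\langle\,,\rangle_{1}$, and define
\begin{equation}
 \Omega_{I}:=P\Lie_{K_{I}}Q_{1},\qquad
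 G_{IJ}:=\langle\Omega_{I},\Omega_{J}\rangle .
 \label{gram}
\end{equation}
These are gauge invariant, because $\Lie_{K}D\xi=D[K,\xi]$ for $K\in\kk$.
Suppose that $\det G\neq0$, and let $G^{IJ}$ be the inverse matrix. Then
$\kk_{1}=0$, and $PB_{m}$ is the span of the $\Omega_{I}$ for every $m\geq1$.

The steps in the proof of (i) can now be written out. In the first step we
apply $e^{\Lie_{\xi}}$ with $\xi=-\lambda SQ_{1}$. In step $n\geq2$, with $Q$
denoting the series produced so far, we use
\begin{equation}
 \xi=-\lambda^{n-1}K-\lambda^{n}S(Q_{n}-\Lie_{K}Q_{1}),\qquad
 K:=G^{IJ}\langle\Omega_{J},PQ_{n}\rangle K_{I}.
 \label{recursion}
\end{equation}
Here
$\Lie_{\xi}Q=-\lambda^{n}\{\Lie_{K}Q_{1}+DS(Q_{n}-\Lie_{K}Q_{1})\}
+O(\lambda^{n+1})$. By Lemma~\ref{freedom}(c), this step preserves the lower
orders and replaces $Q_{n}$ by $P(Q_{n}-\Lie_{K}Q_{1})$, which is orthogonal
to all the $\Omega_{I}$.

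Thus $\Q_{n}$ is fixed after $n$ steps and $X_{n}$ after $n+1$ steps, and the
only division is by $\det G$. This proves (iv) except for the density of
$\{\det G\neq0\}$, which is shown at the end of Sec.~\ref{generic}. The
formulae respect the counting of orders: under $Q_{j}\to\epsilon^{j}Q_{j}$,
both $\Q_{n}$ and $X_{n}$ are multiplied by $\epsilon^{n}$.

For the metric alone, put $\hat L:=l-2\Lie_{Sh}h+\Lie_{Sh}^{2}g$. The first
two steps give the variables ${\cal H}=\Q_{1}$, ${\cal L}=2\Q_{2}$ and
$X=X_{1}$ as
\begin{equation}
\begin{gathered}
 {\cal H}=Ph,\qquad
 {\cal L}=P\hat L-G^{IJ}\langle\Omega_{J},P\hat L\rangle\,\Omega_{I},\\
 X=Sh+\tfrac12G^{IJ}\langle\Omega_{J},P\hat L\rangle\,K_{I}.
\end{gathered}
 \label{second}
\end{equation}
With $Y=X_{2}$, the decompositions $h={\cal H}+\Lie_{X}g$ and
$l={\cal L}+2\Lie_{X}h+(\Lie_{Y}-\Lie_{X}^{2})g$ of \cite{source} hold, and
the variables (\ref{matter}) are invariant under all gauge transformations.

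The terms containing $G^{IJ}$ are the correction to Nakamura's procedure. A
Killing generator $\xi_{1}=K$ leaves $Sh$ unchanged and shifts $P\hat L$ by
$2P\Lie_{K}h$. The new term in ${\cal L}$ cancels this shift, and the new term
in $X$ recovers $K$ from it. This resembles the treatment of the zero modes
of a soliton by collective coordinates \cite{GS}, with $h$ in the role of the
soliton.

\subsection{The delay and the denominator are necessary}

\begin{theorem}\label{sharp}
(a) Let $n\geq1$ and $0\leq m<s(Q)$. If (\ref{law}) holds through order $n$
on the gauge class of $Q$, then $X_{n}$ is not a function of
$Q_{1},\ldots,Q_{n+m}$ alone.

(b) If $\kk\neq0$, no continuous gauge-invariant map from the space of all
pairs $(Q_{1},Q_{2})$ to a Hausdorff space distinguishes all gauge classes.
In particular, no set of polynomial invariants is complete at second order.
\end{theorem}

\begin{proof}
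(a) Choose $\zeta\in Z_{m+1}$ with $\zeta_{0}\neq0$, and let
$\Phi=\exp(\lambda^{n}\Lie_{\zeta})$. Then $\Phi Q\equiv_{n+m}Q$, whereas
(\ref{law}) requires $X_{n}[\Phi Q]=X_{n}[Q]+n!\,\zeta_{0}$.

(b) Take $0\neq K\in\kk$. By Theorem~\ref{main}(iv) there is a $Q_{1}$ with
$\Lie_{K}Q_{1}\notin\im D$. The transformation
$\exp(\lambda\Lie_{K}/\epsilon)$ sends $(\epsilon Q_{1},\epsilon^{2}Q_{2})$
to $(\epsilon Q_{1},\epsilon^{2}Q_{2}+\Lie_{K}Q_{1})$. Letting
$\epsilon\to0$, we see that a continuous invariant has the same value at
$(0,0)$ and at $(0,\Lie_{K}Q_{1})$. These pairs are inequivalent by
Lemma~\ref{freedom}(c), since $B_{1}=\im D$ when the first-order perturbation
vanishes.
\end{proof}

The case $n=1$, $m=0$ of (a) is the known obstruction recalled in the
Introduction. Together with Lemma~\ref{split}, it shows that for unrestricted
smooth generators {\it the conjecture (\ref{premise}) is true if and only if
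the background has no Killing vector}. For general $m$, part (a) shows that
the delay in Theorem~\ref{main}(iii) is the least possible for every
perturbation.

\section{Local gauge-invariant variables}

The operator $S$ and the matrix $G$ involve integrals. In this section we
replace them by derivatives. The mechanism is easy to see if the list
contains $d$ scalars
$\varphi^{\mu}=\lambda\varphi_{1}^{\mu}+\lambda^{2}\varphi_{2}^{\mu}+\cdots$.
Then $\varphi_{1}^{\mu}$ is invariant and $\varphi_{2}^{\mu}$ shifts by
$\xi_{1}^{a}\nabla_{a}\varphi_{1}^{\mu}$, so that
$X=(\nabla\varphi_{1})^{-1}\varphi_{2}$ shifts by $\xi_{1}$ wherever the
inverse exists. The theorem below needs no such scalars and applies to the
metric alone.

Let $\kk^{p}$ be the space of Taylor series $K$ of vector fields at $p$ for
which the Taylor series $DK$ vanishes. Call $p$ {\it regular} if
$\dim\kk^{q}$ is constant for $q$ near $p$. A {\it differential polynomial}
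is an expression whose value at $p$ is a polynomial in finitely many
derivatives of its arguments at $p$, with coefficients smooth in $p$.

\begin{theorem}\label{local}
The regular points form an open dense set, which is all of $\M$ if the
background is real analytic. Let $U$ be a connected open set whose closure
$\bar U$ is compact and consists of regular points. Near $\bar U$ there is a
gauge-invariant scalar differential polynomial $\Delta[Q_{1}]\geq0$ with the
following properties.
\begin{enumerate}
\item[(i)] On any open set $U'\subset U$ where $\Delta>0$, there are
gauge-variant parts $X_{n}$ of all orders. Each $X_{n}$ is a differential
polynomial in $Q_{1},\ldots,Q_{n+1}$ divided by a power of $\Delta$.
\item[(ii)] The variables $[\Psi[Q]Q]_{n}$ have the same local form and are
gauge invariant. Two perturbations with $\Delta>0$ on $U'$ have the same
variables for all $n$ if and only if they are gauge equivalent on $U'$.
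\item[(iii)] The set of $Q_{1}$ with $\Delta>0$ everywhere on $\bar U$ is
open and dense in $\V$.
\end{enumerate}
\end{theorem}

The known obstruction to local invariants of second order \cite{FMP} concerns
expressions which are power series in the perturbation. It does not apply
here, because of the division by $\Delta$.

\subsection{The linear splitting at a point}

In the proof of Lemma~\ref{split}, take $o=p$ and use the radial geodesics of
one normal neighbourhood. We obtain maps $\iota_{p},E_{p},T_{p}$ which
satisfy (\ref{recover}) near $p$, and (\ref{transport}) gives
$\iota_{p}E_{p}=1$.

Write $j^{k}$ for the Taylor polynomial of degree $k$ at $p$. If $j^{k}v=0$,
then integration of (\ref{transport}) gives $j^{k}T_{p}v=0$. So $T_{p}$ acts
on Taylor series. We call a family of linear maps on Taylor series
{\it smooth} if each $j^{k}$ of the output is a linear function of some
$j^{k'}$ of the input, with coefficients smooth in $p$. Sums and compositions
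of smooth families are smooth. The families $E_{p}$ and $T_{p}$ are smooth,
because solutions of ordinary differential equations depend smoothly on
parameters.

Let $A_{p}w$ be the Taylor series of $DE_{p}w$. By (\ref{recover}), $E_{p}$
maps $\ker A_{p}$ isomorphically onto $\kk^{p}$. The finite-dimensional
spaces $\ker j^{k}A_{p}$ decrease with $k$, so they equal $\ker A_{p}$ for
large $k$. For such a $k$, and for $q$ near $p$,
\begin{equation}
 \dim\kk^{q}\leq\dim\ker j^{k}A_{q}\leq\dim\ker j^{k}A_{p}=\dim\kk^{p}.
 \label{semi}
\end{equation}
Hence a point at which $\dim\kk^{p}$ attains its minimum over an open set is
regular. The regular set is therefore dense, and it is open by definition.

If the background is analytic, so is $E_{p}w$. For $w\in\ker A_{p}$ the field
$DE_{p}w$ then vanishes near $p$. A non-zero Killing vector on a connected
set has a non-zero Taylor series at every point, by (\ref{recover}). So
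$\dim\kk^{q}\geq\dim\kk^{p}$ near $p$, and $p$ is regular. This argument is
essentially Nomizu's \cite{Nomizu}.

On a neighbourhood of $\bar U$ the dimension $r:=\dim\kk^{p}$ is constant. By
(\ref{semi}) and compactness there is one $k$ such that
$\ker j^{k}A_{p}=\ker A_{p}$ for all $p$ near $\bar U$. Thus $j^{k}A_{p}$ has
constant rank there, and the spaces $\kk^{p}$ form a smooth vector bundle.
Let $A_{p}^{+}v$ be the least-squares solution of $j^{k}A_{p}w=j^{k}v$ of
smallest norm. Because the rank is constant, $A_{p}^{+}$ is a smooth family,
and $A_{p}A_{p}^{+}A_{p}=A_{p}$. Formula (\ref{S}) now gives smooth families
$S_{p}$ and $P_{p}=1-DS_{p}$ with $DS_{p}D=D$ on Taylor series.

\subsection{Construction of the local variables}

Fix an integer $N$, to be taken large in Sec.~\ref{generic}, and put
\[
 \langle u,v\rangle^{p}:=\sum_{k=0}^{N}(\nabla^{k}u|\nabla^{k}v)(p).
\]
Choose a basis $K_{I}$ of $\kk^{p}$ for which the $\iota_{p}K_{I}$ are
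orthonormal. Define $G$ by (\ref{gram}), using $P_{p}$ and
$\langle\,,\rangle^{p}$, and set $\Delta(p):=\det G$, with $\Delta=1$ if
$r=0$. This does not depend on the choice of basis, and the basis can be
chosen smoothly near any point. So $\Delta$ is a gauge-invariant differential
polynomial in $Q_{1}$. As it is a Gram determinant,
\begin{equation}
 \Delta(p)>0\quad\Longleftrightarrow\quad
 j^{N}P_{p}\Lie_{K}Q_{1}\neq0\ \mbox{ for all }0\neq K\in\kk^{p}.
 \label{criterion}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{local} (i) and (ii)]
The constructions of Secs.~\ref{higher} and \ref{explicit} are algebraic.
They use only the action of a Lie algebra on a vector space, the finite
dimension of $\ker D$, the identity $DSD=D$, and a symmetric form which is
definite on $PB_{m}$. Where $\Delta(p)>0$ they therefore apply to Taylor
series at $p$. We obtain a gauge transformation $\Psi_{p}[Q]$ of Taylor
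series which satisfies
\begin{equation}
 \Psi_{p}[\Phi Q]\,\Phi=\Psi_{p}[Q].
 \label{lawp}
\end{equation}
It is computed by (\ref{recursion}) from smooth families. Hence each Taylor
coefficient of its $n$-th generator, as a function of $p$, is a differential
polynomial in $Q_{1},\ldots,Q_{n+1}$ divided by a power of $\Delta$.

The $\Psi_{p}$ need not be the Taylor series of a single gauge
transformation. We obtain one by evaluating each $\Psi_{p}$ at its own base
point. For a smooth function $f$ on $U'$, define
\begin{equation}
 (\Psi[Q]f)(p):=(\Psi_{p}[Q]f)(p),
 \label{glue}
\end{equation}
where $\Psi_{p}$ acts on the Taylor series of $f$ at $p$. The coefficients of
(\ref{glue}) are smooth in $p$. Extended to series in $\lambda$, the operator
$\Psi[Q]$ is linear and multiplicative, and equals $1+O(\lambda)$, since the
same is true of each $\Psi_{p}$. The logarithm of such an automorphism is a
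derivation, so its coefficients are smooth vector fields. Thus $\Psi[Q]$
defines a gauge transformation on $U'$.

By (\ref{lawp}), $\Psi[\Phi Q]\Phi f=\Psi[Q]f$ for every $f$. A gauge
transformation is determined by its action on functions, so (\ref{law})
holds. For a coordinate function $x^{\mu}$, the coefficient
$[\Psi x^{\mu}]_{n}$ is $-X_{n}^{\mu}/n!$ plus a differential polynomial in
$X_{1},\ldots,X_{n-1}$. Quotients of differential polynomials by powers of
$\Delta$ are closed under sums, products and differentiation. Induction on
$n$ now proves (i), and gives the form of $[\Psi Q]_{n}$.

Invariance of $\Psi[Q]Q$ follows from (\ref{law}). If
$\Psi[Q]Q=\Psi[Q']Q'$, then $Q'=\Psi[Q']^{-1}\Psi[Q]Q$. This proves (ii).
\end{proof}

\subsection{Genericity}
\label{generic}

\begin{proof}[Proof of Theorem~\ref{local} (iii)]
Openness follows from the compactness of $\bar U$. For density we may assume
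$r>0$.

We first show that $v\mapsto P_{p}\Lie_{K}v$ has infinite rank for every
$0\neq K\in\kk^{p}$. Take $v=(fg_{ab},0,\ldots,0)$, so that
$\Lie_{K}v=(K(f)g_{ab},0,\ldots,0)$. Choose a coordinate $u$ which vanishes
at $p$ and for which the series $K(u)$ is not zero. The series
$K(u^{i})=iu^{i-1}K(u)$, $i\geq1$, have different orders of vanishing, so
they are linearly independent. If $P_{p}\Lie_{K}v=0$, then
$K(f)g_{ab}=\Lie_{\xi}g_{ab}$ for some Taylor series $\xi$, which thus solves
the conformal Killing equation. The lowest term of a non-zero solution is a
conformal Killing vector of flat space. For $d\geq3$ it has degree at most
two, by Liouville's theorem. The solutions therefore form a
finite-dimensional space, and the rank is infinite.

Let $\Sigma$ be the bundle of unit vectors $K\in\kk^{p}$ over a neighbourhood
of $\bar U$. It has dimension $d+r-1$, and its part over $\bar U$ is compact.
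Rank is lower semicontinuous. Hence there are an $N$ and a finite-dimensional
space ${\cal E}\subset\V$ such that $v\mapsto j^{N}P_{p}\Lie_{K}v$ has rank
at least $d+r$ on ${\cal E}$ for all $(p,K)\in\Sigma$ over $\bar U$. Any
larger $N$ also works. These choices do not depend on $Q_{1}$.

Now fix $Q_{1}$. Cover the part of $\Sigma$ over $\bar U$ by finitely many
open sets, on each of which some $d+r$ components of this map are linearly
independent on ${\cal E}$. On each such set, the solutions $(p,K,v)$ of
$j^{N}P_{p}\Lie_{K}(Q_{1}+v)=0$ lie in a submanifold of
$\Sigma\times{\cal E}$ of dimension
\[
 (d+r-1)+\dim{\cal E}-(d+r)=\dim{\cal E}-1 .
\]
Its projection to ${\cal E}$ has measure zero. By (\ref{criterion}),
$\Delta[Q_{1}+v]>0$ on $\bar U$ for almost every $v\in{\cal E}$, and in
particular for arbitrarily small $v$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main} (iv)]
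Choose a regular point $p\in O_{1}$ and a $Q_{1}$ with $\Delta(p)>0$. Suppose
that the matrix $G$ of Sec.~\ref{explicit} is singular for this $Q_{1}$. Then
$\Lie_{K}Q_{1}=DS\Lie_{K}Q_{1}$ on $O_{1}$ for some $0\neq K\in\kk$, and so
$P_{p}\Lie_{K}Q_{1}=0$. The Taylor series of $K$ is a non-zero element of
$\kk^{p}$, which contradicts (\ref{criterion}). Thus $\det G$ is a non-zero
continuous polynomial, and its zero set is closed and has empty interior.
\end{proof}

\subsection{Minkowski, Friedmann and Kerr backgrounds}

The genericity above refers to all perturbations. We now check that the
condition $\Delta>0$ is also met by solutions of the linearized Einstein
equations on the standard backgrounds with $d=4$.

Let $C$ be a local linear gauge invariant which commutes with $\Lie_{K}$ for
$K\in\kk^{p}$. Suppose that $\Lie_{K}C[Q_{1}]$ has a non-zero Taylor series
for all $p\in\bar U$ and all $0\neq K\in\kk^{p}$. Then
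$P_{p}\Lie_{K}Q_{1}\neq0$. By (\ref{criterion}) and compactness, $\Delta>0$
on $\bar U$ once $N$ is large enough.

Consider Minkowski spacetime, or a spatially flat Friedmann universe with an
analytic, non-constant Hubble rate. The symmetries have the form
$K=a+\Lambda x$. Here $x$ denotes the four Cartesian coordinates in the first
case and the three comoving coordinates in the second. The linearized Weyl
tensor is gauge invariant \cite{SW}. Let it be a finite sum
$C=\sum_{j}C_{j}e^{ik_{j}\cdot x}$ with distinct $k_{j}$ and non-zero
amplitudes, which in the second case are analytic functions of time. The
functions $e^{ik_{j}\cdot x}$ and $x^{\mu}e^{ik_{j}\cdot x}$ are analytic and
linearly independent. If the Taylor series of $\Lie_{K}C$ vanishes, it
follows that $k_{j}\cdot\Lambda x=0$ for all $j$ and $x$. When the $k_{j}$
span, this gives $\Lambda=0$, and then $k_{j}\cdot a=0$ gives $a=0$. So four
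plane gravitational waves with linearly independent wave vectors suffice in
Minkowski spacetime, and three suffice in the Friedmann universe.

In the exterior of a rotating Kerr black hole, $\kk^{p}$ is spanned by
$\partial_{t}$ and $\partial_{\phi}$. Away from the axis we take for $C$ the
Teukolsky scalar $\psi_{0}$ \cite{Teukolsky}. By the same argument, it
suffices that $\psi_{0}$ be a finite sum of separated modes, proportional to
$e^{-i\omega t+im\phi}$, among which two pairs $(\omega,m)$ are linearly
independent.

In each case the last proof of Sec.~\ref{generic} shows that the same
solution has $\det G\neq0$. Hence (\ref{recursion}) and (\ref{second}) apply
on an open dense subset of any linear space of solutions which contains it.

\section{Conclusions}

The second-order scheme of \cite{source} extends to every order and every
smooth background without the assumption (\ref{premise}). The resulting
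variables are invariant under all gauge transformations, including those
generated by Killing vectors, and they classify perturbations order by order.
If the last background symmetry is broken at order $s$, the gauge-variant
part $X_{n}$ is determined at order $n+s$ and at no earlier order. On a
symmetric background $s=1$ generically, and the variables can then be chosen
local under the generic condition $\Delta>0$.

The results concern formal series, and we make no claim about convergence. As
with any choice of gauge-invariant variables, ours depend on auxiliary data,
here a Riemannian metric, a system of curves and the forms
$\langle\,,\rangle$. The variables of Sec.~\ref{global} need not depend
causally on the perturbation. On a symmetric background the rational formulae
are singular at perturbations which retain a symmetry, so they are not power
series about the background. Theorem~\ref{sharp} shows that no complete set
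of second-order variables on such a background is continuous everywhere.

Natural applications are second-order perturbations of closed or periodic
universes, and of finite regions around black holes, where no fall-off
condition is available to exclude the Killing vectors.

\begin{thebibliography}{99}
\bibitem{source} K.~Nakamura, {\it ``Gauge'' in general relativity:
Second-order general relativistic gauge-invariant perturbation theory},
arXiv preprint (November 2007).
\bibitem{N03} K.~Nakamura, Prog. Theor. Phys. {\bf 110} (2003) 723.
\bibitem{N13} K.~Nakamura, {\it Construction of gauge-invariant variables of
linear metric perturbations on an arbitrary background spacetime},
arXiv:1105.4007.
\bibitem{N14} K.~Nakamura, {\it Recursive structure in the definitions of
gauge-invariant variables for any order perturbations}, arXiv:1403.1004.
\bibitem{N21} K.~Nakamura, arXiv:2102.00830; arXiv:2110.13508.
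\bibitem{BFHPR} R.~Brunetti, K.~Fredenhagen, T.-P.~Hack, N.~Pinamonti and
K.~Rejzner, {\it Cosmological perturbation theory and quantum gravity},
arXiv:1605.02573.
\bibitem{Frob} M.~B.~Fr\"ob, arXiv:1710.00839; M.~B.~Fr\"ob and
W.~C.~C.~Lima, arXiv:2108.11960.
\bibitem{Kh15} I.~Khavkine, Class. Quantum Grav. {\bf 32} (2015) 185019.
\bibitem{linear} S.~Aksteiner and T.~B\"ackdahl, arXiv:1803.05341;
I.~Khavkine, arXiv:1805.03751.
\bibitem{FMP} M.~B.~Fr\"ob, A.~Much and K.~Papadopoulos,
{\it Non-commutative geometry from perturbative quantum gravity},
arXiv:2207.03345.
\bibitem{N07} K.~Nakamura, Prog. Theor. Phys. {\bf 117} (2007) 17,
arXiv:gr-qc/0605108.
\bibitem{GW} S.~B.~Giddings and Z.-Y.~Wang, {\it Leading gravitational
dressing of operators and states in de Sitter space}, arXiv:2610.02209.
\bibitem{Geng} H.~Geng, {\it Closed universe, quantum entanglement and
observers}, arXiv:2610.10667.
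\bibitem{BPS} R.~Bonetto, A.~Pound and Z.~Sam, {\it Deformed Schwarzschild
horizons in second-order perturbation theory: mass, geometry, and teleology},
arXiv:2109.09514.
\bibitem{Geroch} R.~Geroch, Commun. Math. Phys. {\bf 13} (1969) 180.
\bibitem{IMOT} P.~Isett, Y.~Mao, S.-J.~Oh and Z.~Tao, arXiv:2509.04617, and
the work of Yu.~G.~Reshetnyak cited there.
\bibitem{Baider} A.~Baider, J. Differential Equations {\bf 78} (1989) 33.
\bibitem{FO} M.~Fels and P.~J.~Olver, Acta Appl. Math. {\bf 55} (1999) 127.
\bibitem{SB} S.~Sonego and M.~Bruni, Commun. Math. Phys. {\bf 193} (1998)
209.
\bibitem{GS} J.-L.~Gervais and B.~Sakita, Phys. Rev. D {\bf 11} (1975) 2943.
\bibitem{Nomizu} K.~Nomizu, Ann. of Math. {\bf 72} (1960) 105.
\bibitem{SW} J.~M.~Stewart and M.~Walker, Proc. R. Soc. London A {\bf 341}
(1974) 49.
\bibitem{Teukolsky} S.~A.~Teukolsky, Astrophys. J. {\bf 185} (1973) 635.
\end{thebibliography}

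\end{document}
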